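\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\WC}{\overrightarrow{\mathcal{W}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Optimal rates for estimating the Wasserstein correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiesel's Wasserstein correlation measures association within a coupling $\pi$ by the mean Wasserstein distance between its disintegration and its second marginal. We study how accurately it can be estimated from $N$ samples when $\pi$ lives on $[0,1]^a\times[0,1]^b$ and has a $\beta$-H\"older disintegration. With $D=a/\beta$, the minimax risk has exact order $N^{-1/(D+b)}$ for $b\ge3$, and exact order $(N\log^2N)^{-1/(D+2)}$ for $b=1$, $D>1$. The latter is faster than the plug-in rate. In the two remaining cases we determine the risk up to a factor $(\log\log N)^{2/3}$ (for $b=D=1$) and a factor $(\log N)^{2/(D+2)}$ (for $b=2$). We also give an estimator which is strongly consistent on arbitrary Polish spaces under a first moment condition.
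\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe independent pairs $(X_1,Y_1),\dots,(X_N,Y_N)$ with law $\pi$ and wish to quantify how strongly $Y$ depends on $X$. Following a question of Chatterjee \cite{Ch}, Wiesel \cite{W} introduced for this purpose the Wasserstein correlation $\WC(\pi)\in[0,1]$. It is defined on Polish spaces, vanishes exactly under independence, and equals one exactly when $Y$ is a function of $X$.

The statistical theory of \cite{W} rests on plugging in the adapted empirical measure of \cite{BBBW}. On $[0,1]^d\times[0,1]^d$ this is consistent. For Lipschitz disintegrations, \cite[Theorem 6.2]{W} bounds the error by
\begin{equation}\label{eq:old}
N^{-1/3}\quad(d=1),\qquad N^{-1/4}\log N\quad(d=2),\qquad N^{-1/(2d)}\quad(d\ge3).
\end{equation}
These rates are inherited from estimating the whole disintegration, although $\WC(\pi)$ is a single number. Three questions arise, the first of which is posed in \cite[Section 8]{W}.
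\begin{enumerate}[(i)]
\item Can $\WC$ be estimated consistently on general Polish spaces?
\item Can the rates \eqref{eq:old} be improved?
\item Which rates can no estimator improve?
\end{enumerate}
The answer to (i) is yes, by a short argument. Most of this article concerns (ii) and (iii). For $d=1$ we construct an estimator which gains the factor $(\log N/\log\log N)^{2/3}$, and we show that the power $2/3$ of $\log N$ is optimal. For $d\ge3$ we show that no estimator gains more than a constant factor.

\section{Notation and main results}

Let $\mathcal X$ and $\mathcal Y$ be Polish spaces, and let $d$ be a compatible metric on $\mathcal Y$. Let $\pi$ be a probability measure on $\mathcal X\times\mathcal Y$ with marginals $\mu,\nu$ and disintegration $(\pi_x)$. We write $\theta(f)=\int f\,d\theta$, and we use the $1$-Wasserstein distance in its dual form
\[
\W(P,Q)=\sup\{(P-Q)(f):\ f\text{ is $1$-Lipschitz}\}.
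\]

\begin{definition}[\cite{W}]
If $\nu$ has a finite first moment and is not a point mass, the Wasserstein correlation is $\WC(\pi)=T(\pi)/\Delta(\nu)$, where
\[
T(\pi)=\int\W(\pi_x,\nu)\,\mu(dx),\qquad \Delta(\nu)=\int d(y,z)\,\nu(dy)\,\nu(dz).
\]
\end{definition}

Product couplings show that $T(\pi)\le\Delta(\nu)$. For a finite Borel partition $\G$ of $\mathcal X$ put
\[
T_\G(\pi)=\sum_{G\in\G}\mu(G)\,\W(\pi_G,\nu),
\]
where $\pi_G$ is the law of $Y$ given $X\in G$. Let $\hat\pi^N$ be the ordinary empirical measure and $\hat\nu^N$ its second marginal.

\begin{theorem}\label{thm:cons}
Let $(\G_N)$ be finite Borel partitions of $\mathcal X$, each refining the previous one, which together generate the Borel $\sigma$-field and satisfy $|\G_N|=o(N)$. Whenever $\WC(\pi)$ is defined,
\[
T_{\G_N}(\hat\pi^N)/\Delta(\hat\nu^N)\longrightarrow\WC(\pi)\qquad\text{almost surely.}
\]
\end{theorem}

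Such partitions always exist: let $\G_N$ be generated by the first $\lfloor\frac12\log_2N\rfloor$ members of a countable base.

For the rates we fix integers $a,b\ge1$ and numbers $\beta\in(0,1]$, $L>0$, $\Delta_0\in(0,\frac12)$, and we put $D=a/\beta\ge1$.

\begin{assumption}[H\"older kernels]\label{ass}
We have $\mathcal X=[0,1]^a$ and $\mathcal Y=[0,1]^b$ with the Euclidean metrics, $\Delta(\nu)\ge\Delta_0$, and some version of the disintegration satisfies
\[
\W(\pi_x,\pi_{x'})\le L|x-x'|^\beta\qquad\text{for all }x,x'.
\]
\end{assumption}

No densities are assumed. The minimax risk is
\[
\Risk_N=\inf_{\widehat W}\ \sup_\pi\ \E\big|\widehat W-\WC(\pi)\big|,
\]
where $\widehat W$ ranges over all estimators based on $N$ samples and $\pi$ over all laws satisfying Assumption \ref{ass}. From now on $N$ is large. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $a,b,\beta,L,\Delta_0$.

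\begin{theorem}\label{thm:main}
The minimax risk satisfies the following.
\begin{enumerate}[(i)]
\item If $b=1$ and $D>1$, then $\Risk_N\asymp(N\log^2N)^{-1/(D+2)}$.
\item If $b=1$ and $D=1$, then
\[
(N\log^2N)^{-1/3}\lesssim\Risk_N\lesssim(N\log^2N)^{-1/3}(\log\log N)^{2/3}.
\]
\item If $b=2$, then $(N\log N)^{-1/(D+2)}\lesssim\Risk_N\lesssim(N/\log N)^{-1/(D+2)}$.
\item If $b\ge3$, then $\Risk_N\asymp N^{-1/(D+b)}$.
\end{enumerate}
\end{theorem}

The setting of \eqref{eq:old} is $a=b=d$ and $\beta=1$.

Section \ref{sec:lit} relates these results to earlier work. Section \ref{sec:cons} proves Theorem \ref{thm:cons} and the upper bounds for $b\ge2$. Section \ref{sec:one} constructs the estimator for $b=1$, and Section \ref{sec:low} treats the lower bounds. Section \ref{sec:out} lists what remains open. The two constructions behind the lower bounds are in the appendix.

\section{Discussion and literature review}\label{sec:lit}

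Acciaio and Hou \cite{AH} extended the adapted empirical measure to unbounded Euclidean spaces. Borgonovo, Figalli, Plischke and Savar\'e \cite{BFPS} studied functionals of the type $T$ as sensitivity indices. They proved continuity under refinement of information and consistency of a partition-based strategy; see also \cite{BFGPS}. Theorem \ref{thm:cons} uses the same idea of refinement, combined with a quantisation of $\mathcal Y$ and a concentration inequality.

The rates for $\WC$ and its relatives which we know from the literature are plug-in rates. Most recently, Ansari and Wiesel \cite{AW} obtained $N^{-1/3}$ for rank-based and rearranged dependence measures under Lipschitz kernels. Rates for estimating the disintegration itself are studied in \cite{BCJ,TLY}. Lower bounds for that problem do not give lower bounds for a functional. Our upper bounds for $b\ge2$ are also plug-in bounds and follow quickly from \cite{BL}. For $d=2$, the $O_P$-statement in \cite[Theorem 6.2]{W} is printed without a logarithm. It is deduced there from the bound in \eqref{eq:old}, so we compare with the latter.

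For $b=1$, $T(\pi)$ is the $L^1$ distance between the conditional and the marginal distribution function. Lepski, Nemirovski and Spokoiny \cite{LNS} estimated the $L^1$ norm of a regression function by expanding $|\cdot|$ in a Fourier series and estimating each exponential without bias. We use this idea too. On its own it replaces $N$ by $N\log N$, which is optimal for that problem over Besov balls with finite integrability index \cite{HJM}. Our second logarithm comes from an analytic continuation across scales. The difficulty is that Assumption \ref{ass} controls the conditional distribution function only in $L^1(dy)$, so the scales in $x$ and in $y$ have to be treated together.

The lower bounds for $b\le2$ use priors with matching moments, as in \cite{LNS,CL,HJM}. Our choice of support points is modelled on \v Spalek's dual polynomial \cite{S}. For a single Wasserstein distance and $n$ samples, Niles-Weed and Rigollet \cite{NWR} proved a lower bound of order $(n\log n)^{-1/b}$; see \cite{KW} for recent work on that problem. Theorem \ref{thm:main}(iv) does not allow such a logarithmic loss. We therefore use a recursive construction in which the relative losses at successive levels are summable. It borrows the averaging over translates used in homogenisation, and the fact that any network can be wired in three dimensions \cite{KB}.

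\section{The partition estimator and its consistency}\label{sec:cons}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
We show that the numerator and the denominator converge. Fix $\eps>0$, and let $\varphi(y)$ be the first nearest point to $y$ in a long initial segment of a dense sequence. By dominated convergence we can arrange $\int d(y,\varphi(y))\,\nu(dy)\le\eps$. Replacing $Y$ by $\varphi(Y)$ changes $T(\pi)$ and $\Delta(\nu)$ by at most $2\eps$. It changes $T_{\G_N}(\hat\pi^N)$ and $\Delta(\hat\nu^N)$ by at most $\frac2N\sum_nd(Y_n,\varphi(Y_n))$, whose almost sure limit is at most $2\eps$. Hence we may assume that $\mathcal Y$ is finite.

Then $\Delta(\hat\nu^N)\to\Delta(\nu)$ by the law of large numbers, and $T_{\G_N}(\pi)\to T(\pi)$ by martingale convergence. By the dual formula for $\W$, the difference $|T_{\G_N}(\hat\pi^N)-T_{\G_N}(\pi)|$ is at most a constant depending on $\mathcal Y$ times
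\[
U_N=\sum_{G\in\G_N}\sum_{y\in\mathcal Y}\big|(\hat\pi^N-\pi)(G\times\{y\})\big|.
\]
By Cauchy--Schwarz, $\E U_N\le(|\G_N||\mathcal Y|/N)^{1/2}\to0$. Changing one observation changes $U_N$ by at most $2/N$. McDiarmid's inequality and the Borel--Cantelli lemma give $U_N\to0$ almost surely.
\end{proof}

From now on Assumption \ref{ass} is in force. For upper bounds it suffices to estimate $T(\pi)$. Indeed, the ratio $\widehat T/\Delta(\hat\nu^N)$, clipped to $[0,1]$, has error at most
\[
C|\widehat T-T(\pi)|+C|\Delta(\hat\nu^N)-\Delta(\nu)|,
\]
and the second term has mean $O(N^{-1/2})$. Auxiliary randomness in an estimator can be averaged out by Jensen's inequality.

For $\eps\le1$ let $\G(\eps)$ be the partition of $[0,1]^a$ into dyadic cubes whose side is the largest power of two not exceeding $\eps^{1/\beta}$. It has at most $C\eps^{-D}$ cells, and $\pi_x$ varies by at most $C\eps$ on each. If $N_G$ counts the observations in $G$, then
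\begin{equation}\label{eq:bin}
\E\Big|T(\pi)-\sum_{G\in\G(\eps)}\frac{N_G}N\,\W(\pi_G,\nu)\Big|\le C(\eps+N^{-1/2}).
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}(iii),(iv)]
For any law $P$ on $[0,1]^b$, the empirical measure of $n$ samples has expected distance at most $C((1+\log n)/n)^{1/2}$ from $P$ if $b=2$, and at most $Cn^{-1/b}$ if $b\ge3$ \cite[Theorem 3 and the subsequent discussion]{BL}. Apply this to $\nu$ and, conditionally on the counts, to each $\pi_G$. By concavity, $\sum_GN_G^{1-1/b}/N\le C(N\eps^D)^{-1/b}$. Together with \eqref{eq:bin},
\[
\E\big|T_{\G(\eps)}(\hat\pi^N)-T(\pi)\big|\lesssim\eps+
\begin{cases}(N\eps^D/\log N)^{-1/2},&b=2,\\ (N\eps^D)^{-1/b},&b\ge3.\end{cases}
\]
Now take $\eps$ equal to the claimed rate.
\end{proof}

\section{The case of a real response: $b=1$}\label{sec:one}

Let $\eps$ be the upper bound claimed in Theorem \ref{thm:main}(i) or (ii). Put
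\[
\gamma=\frac{D+1}2,\qquad S=\sum_{k=0}^J2^{-(D-1)k/2},\qquad\kappa=2^JS,
\]
where $J$ is the largest integer for which $\kappa\le c_0\log N$. The constant $c_0\in(0,1]$ is fixed below; the constants $C_1,C_2,C_3$ will not depend on it. We have $\kappa\asymp\log N$. Moreover $S\asymp1$ if $D>1$, and $S\asymp\log\log N$ if $D=1$. In both cases
\begin{equation}\label{eq:eps}
\eps^{D+2}\asymp S^2/(\kappa^2N).
\end{equation}
In this section $\G_k=\G(2^k\eps)$ for $0\le k\le J$. These partitions are nested.

\subsection*{Reduction to a Poisson model}
We will clip the estimator of $T(\pi)$ to $[0,1]$, so events of probability $O(1/N)$ may be ignored. We may assume that a second sample of size $N$ is available. Its empirical distribution function $\widehat F$ approximates that of $\nu$ with expected $L^1$ error at most $N^{-1/2}$.

Condition on the counts $N_G$, $G\in\G_0$, and discard the cells with $N_G<\log^4N$. They carry a fraction $O(\eps^{-D}\log^4N/N)=o(\eps)$ of the sample. Give each remaining cell the weight $w_G=N_G/N$, and let $w(B)$ be the total weight inside a cube $B$.

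The responses in a cell $G$ are independent with law $\pi_G$. Let $\bar\pi_G$ be the empirical measure of $\lceil N_G/2\rceil$ of them plus Lebesgue measure on $[0,1]$; its mass is $2$. Since $2^J\le\log N$, Hoeffding's inequality shows that with probability $1-O(1/N)$,
\begin{equation}\label{eq:env}
\pi_G(I)\le\bar\pi_G(I)\quad\text{for all remaining $G$ and all dyadic intervals $I$ of length }2^{-J}.
\end{equation}
From the other responses in $G$, take an independent Poisson number with mean $N_G/4$. With probability $1-O(1/N)$ there are enough in every cell.

We may therefore regard $w_G$, $\bar\pi_G$ and $\widehat F$ as fixed and known, assume \eqref{eq:env}, and suppose that we observe a Poisson process $\Xi$ with intensity $n\Lambda$, where
\[
n=N/4,\qquad\Lambda=\sum_Gw_G\,\delta_G\otimes\pi_G,\qquad\bar\Lambda=\sum_Gw_G\,\delta_G\otimes\bar\pi_G.
\]
Write $\langle u\rangle=\sum_Gw_G\int_0^1u(G,y)\,dy$, and let $F_G$ be the distribution function of $\pi_G$. By \eqref{eq:bin}, it suffices to estimate
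\[
T^*=\big\langle|F_G(y)-\widehat F(y)|\big\rangle
\]
with expected error $O(\eps)$.

\subsection*{A decomposition in both variables}
Fix $(G,y)$. Let $G_k\in\G_k$ contain $G$. Define functions on the remaining cells by
\[
A_k=\mathbf 1_{G_k}/w(G_k)\quad(0\le k\le J),\qquad A_{J+1}=0,\qquad\alpha_k=A_k-A_{k+1}.
\]
Let $I_l$ be the dyadic interval of length $2^{-l}$ containing $y$, and let $I_{-1}=[0,1]$. For $0\le l<J$, let $\psi_l(t)$ be the mean of $\mathbf 1\{t\le y'\}$ over $y'\in I_l$. Put $\psi_J(t)=\mathbf 1\{t\le y\}$, $\psi_{-1}=0$ and $\chi_l=\psi_l-\psi_{l-1}$. Then $|\chi_l|\le\mathbf 1_{I_{l-1}}$, and $\chi_l$ is $2^{l+1}$-Lipschitz for $l<J$.

With $e(k,l)=(J-l-\lceil\gamma k\rceil)_+$ and $\zeta\in\mathbb C$, define
\[
g_\zeta=\sum_{k,l=0}^J\zeta^{e(k,l)}\,\alpha_k\otimes\chi_l,\qquad
\bar g=\sum_{k,l=0}^J2^{-e(k,l)}(A_k+A_{k+1})\otimes\mathbf 1_{I_{l-1}},
\]
and put $V=V(G,y)=\bar\Lambda(\bar g^2)/n$. The number $V$ is known. At $\zeta=1$ the sum telescopes, so $\Lambda(g_1)=F_G(y)$. The next lemma says that the noise is small for $|\zeta|=1/2$, while the mean stays under control up to $|\zeta|=3/2$.

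\begin{lemma}\label{lem:g}
The following bounds hold.
\begin{enumerate}[(i)]
\item $|\Lambda(g_\zeta)-\Lambda(g_0)|\le C_1\kappa\eps$ for $|\zeta|\le3/2$.
\item $\Lambda(|g_\zeta|^2)/n\le V$ for $|\zeta|=1/2$.
\item $\langle V\rangle\le C\kappa\eps^2$, and $\langle\mathbf 1_BV\rangle\le(\log N)^C/N$ for every $B\in\G_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only terms with $e=e(k,l)\ge1$ contribute, and for these $k,l<J$. Both $\Lambda(A_k\otimes\chi_l)$ and $\Lambda(A_{k+1}\otimes\chi_l)$ are averages of $\pi_x(\chi_l)$ over $x\in G_{k+1}$. Hence
\[
|\Lambda(\alpha_k\otimes\chi_l)|\le C2^{k+l}\eps\le C\eps\,2^{J-e}\,2^{-(D-1)k/2}.
\]
Multiply by $(3/2)^e$ and sum over $e$ and $k$.

(ii) We have $|g_\zeta|\le\bar g$, and $\bar g$ is constant on dyadic intervals of length $2^{-J}$ in its second argument. Now use \eqref{eq:env}.

(iii) We have $\sum_{G'}w_{G'}A_k(G')A_{k'}(G')=1/w(G_{k\vee k'})$ and $\sum_Gw_G/w(G_k)\le|\G_k|$. Also $\int_0^1\bar\pi_{G'}(I_l)\,dy\le2\cdot2^{-l}$. Expanding the square gives
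\[
n\langle V\rangle\le C\eps^{-D}\sum_{k,l,k',l'}2^{-e(k,l)-e(k',l')}\,2^{-(l\vee l')-D(k\vee k')}
\le C\eps^{-D}\sum_{k,l}4^{-e(k,l)}\,2^{-l-Dk}.
\]
The last step uses $l\vee l'=(l+l'+|l-l'|)/2$, the same identity for $k$, and $2xx'\le x^2+x'^2$. For fixed $k$, the sum of $4^{-e(k,l)}2^{-l}$ over $l$ is at most $C2^{-J+\gamma k}$. Thus $n\langle V\rangle\le C\eps^{-D}2^{-J}S$, and \eqref{eq:eps} gives the first claim. For the second, note that $V\le C(J+1)^4/(nw_G)$ and that $B$ contains at most $C2^{DJ}$ cells.
\end{proof}

\subsection*{The estimator}
For bounded complex $g$ put $Z(g)=\prod_{\xi\in\Xi}(1+g(\xi)/n)$. The generating functional of the Poisson process gives
\begin{equation}\label{eq:Z}
\E Z(g)=e^{\Lambda(g)},\qquad \E|Z(g)-e^{\Lambda(g)}|^2=|e^{\Lambda(g)}|^2\big(e^{\Lambda(|g|^2)/n}-1\big).
\end{equation}
Let $C_2=3(2C_1+1)$, $m=\lceil C_2\kappa\rceil$ and $\Omega=\min\{1/\eps,(\kappa/V)^{1/2}\}$. For $0<\omega\le\Omega$, let $\widehat H_\omega$ be the mean value of
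\[
Z(\ii\omega g_\zeta)\sum_{j=0}^m\zeta^{-j}
\]
over the circle $|\zeta|=1/2$. Recall that $|t|=\frac12-4\sum_\omega\omega^{-2}\cos(\omega t)$ for $|t|\le1$, where the sum runs over the positive solutions of $\cos\omega=-1$. With the same range of frequencies, define
\[
\widehat T=\Big\langle\frac12-4\sum_{\omega\le\Omega}\omega^{-2}\operatorname{Re}\big(e^{-\ii\omega\widehat F(y)}\widehat H_\omega\big)\Big\rangle.
\]

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}(i),(ii)]
The entire function $H(\zeta)=\exp(\ii\omega\Lambda(g_\zeta))$ satisfies $H(1)=e^{\ii\omega F_G(y)}$. Since $\Lambda(g_0)$ is real and $\omega\eps\le1$, Lemma \ref{lem:g}(i) yields
\[
|H(\zeta)|\le e^{C_1\kappa},\qquad|H(\zeta)-H(0)|\le\omega\eps\,e^{2C_1\kappa}\qquad(|\zeta|\le3/2).
\]
By \eqref{eq:Z}, $\E\widehat H_\omega$ is the Taylor polynomial of $H$ of degree $m$ about $0$, evaluated at $1$. Cauchy's estimates give
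\[
|\E\widehat H_\omega-H(1)|\le2(2/3)^m\,\omega\eps\,e^{2C_1\kappa}\le2\omega\eps\,e^{-\kappa}.
\]
By \eqref{eq:Z}, Lemma \ref{lem:g}(ii) and $\omega^2V\le\kappa$, the standard deviation of $\widehat H_\omega$ is at most
\[
2^{m+1}e^{C_1\kappa+\kappa/2}\,\omega\sqrt V\le4e^{C_3\kappa}\omega\sqrt V.
\]
Fix $c_0$ so small that $e^{C_3\kappa}\le N^{1/10}$.

The frequencies above $\Omega$ contribute at most
\[
C\langle1/\Omega\rangle\le C\eps+C(\langle V\rangle/\kappa)^{1/2}\le C\eps
\]
to $T^*$. The other frequencies produce a bias of at most $C\eps e^{-\kappa}\log N=o(\eps)$.

The contributions to $\widehat T$ of different cubes $B\in\G_J$ depend on disjoint parts of $\Xi$, so they are independent. By the Minkowski and Cauchy--Schwarz inequalities and Lemma \ref{lem:g}(iii),
\[
\operatorname{Var}\widehat T\le CN^{1/5}\log^2N\sum_{B\in\G_J}w(B)\langle\mathbf 1_BV\rangle\le N^{-4/5}(\log N)^C.
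\]
This is $o(\eps^2)$ because $D\ge1$. Hence $\E|\widehat T-T^*|\le C\eps$.
\end{proof}

\section{Lower bounds for the Wasserstein correlation}\label{sec:low}

Let $\Poi(\theta)$ denote the law of a Poisson process with intensity $\theta$, and let $\|\cdot\|_{TV}$ be the total variation norm.

\begin{definition}\label{def:hard}
Let $\eps=\eps_N\to0$ and $M=\lceil\eps^{-1/\beta}\rceil^a$. We call $\eps$ \emph{hard} if, for all large $N$, there are a probability measure $Q$ on $[0,1]^b$ and random probability measures $P_1,P_2$ on $[0,1]^b$, taking finitely many values and having a common mean $\bar P$, such that:
\begin{enumerate}[(a)]
\item for $s=1,2$ we have $\W(P_s,\bar P)\le C\eps$, and the average of $M$ independent copies of $P_s$ has expected distance $o(\eps)$ from $\bar P$;
\item $\E\W(P_2,Q)-\E\W(P_1,Q)\ge c\eps$;
\item $\|\E\Poi(\lambda P_2)-\E\Poi(\lambda P_1)\|_{TV}=o(1/M)$ for some $\lambda\ge cN/M$.
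\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:red}
If $\eps$ is hard, then $\Risk_N\gtrsim\eps$.
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_M\in[0,\frac12]^a$ with mutual distances at least $c\eps^{1/\beta}$. Put $x_0=(1,\dots,1)$ and $\mu=\frac12\delta_{x_0}+\frac1{2M}\sum_{j\ge1}\delta_{x_j}$. Let $\tau>0$ be a small constant, and let $U=(\frac12-\tau)(\delta_0+\delta_{e_1})$. Under prior $s$, draw independent copies $P^{(j)}$ of $P_s$ and set
\[
\pi_{x_0}=U+2\tau Q,\qquad\pi_{x_j}=U+\tau\bar P+\tau P^{(j)}\quad(1\le j\le M).
\]
With $\pi^\circ=U+2\tau\bar P$, extend this kernel by
\[
\pi_x=\pi^\circ+\sum_{j=0}^M\big(1-|x-x_j|/r_j\big)_+(\pi_{x_j}-\pi^\circ),
\]
where $r_0=1/4$ and the other radii $r_j\asymp\eps^{1/\beta}$ are such that the balls are disjoint. By (a), $\W(\pi_{x_j},\pi^\circ)\le C\tau r_j^\beta$, so the H\"older constant is at most $C\tau$. Also $\Delta(\nu)\ge(1-2\tau)^2/2$. Thus Assumption \ref{ass} holds for small $\tau$.

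Let $\nu^*=U+\tau Q+\tau\bar P$. By (a), $\W(\nu,\nu^*)=o_P(\eps)$, so $\Delta(\nu)=\Delta(\nu^*)+o_P(\eps)$. For $j\ge1$ we have $\pi_{x_j}-\nu^*=\tau(P^{(j)}-Q)$, and $\W(P^{(j)},Q)$ has variance $O(\eps^2)$. Hence under prior $s$,
\[
T(\pi)=\tfrac\tau2\W(\bar P,Q)+\tfrac\tau2\E\W(P_s,Q)+o_P(\eps).
\]
By (b), $\WC(\pi)=v_s+o_P(\eps)$ for deterministic numbers with $v_2-v_1\ge c\eps$.

Now take a sample of Poisson size with mean $2N$. The responses at $x_j$, $j\ge1$, are the superposition of a process with fixed intensity and a process with intensity $\tau(N/M)P^{(j)}$. For small $\tau$ the latter is a thinning of the process in (c). The locations are independent, so the laws of the sample under the two priors differ by $o(1)$ in total variation. With probability tending to one, $N$ independent observations can be extracted from this sample. The same conclusion therefore holds for samples of size $N$.

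By Markov's inequality, an estimator with risk at most a small multiple of $\eps$ would distinguish the priors with both error probabilities below $1/4$. This is impossible.
\end{proof}

The lower bounds in Theorem \ref{thm:main} now follow from two propositions, which are proved in the appendix.

\begin{proposition}\label{prop:low}
For $b\in\{1,2\}$, the sequence $\eps=(N(\log N)^{2/b})^{-1/(D+2)}$ is hard.
\end{proposition}

\begin{proposition}\label{prop:high}
For $b\ge3$, the sequence $\eps=N^{-1/(D+b)}$ is hard.
\end{proposition}

\section{Outlook}\label{sec:out}

Theorem \ref{thm:main} falls short of the exact order in two critical cases. For $b=D=1$, all of the roughly $\log\log N$ scales contribute equally in Lemma \ref{lem:g}, and we do not know which power of $\log\log N$ is correct. For $b=2$ we do not know the correct power of $\log N$. The proof of Proposition \ref{prop:high} does not apply there, because wires in the plane cannot pass each other. Finally, the estimator of Section \ref{sec:one} uses $\beta$ and $L$, and we have not studied adaptation to them.

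\appendix
\section{Remaining proofs}

\subsection{Proof of Proposition \ref{prop:low}}

\begin{lemma}\label{lem:mom}
For every integer $r\ge2$ there are finitely supported probability measures $p_1,p_2$ on $[-r,r]$ which have equal moments up to order $2r$, have second moments at most $C$, and satisfy $\int|t|\,d(p_2-p_1)\ge c$.
\end{lemma}

\begin{proof}
Let $\mathcal U=\{2,3\}\cup\{1,4,\dots,r^2\}$, and define weights $w_u$ by the partial fraction expansion
\[
\frac1z\prod_{u\in\mathcal U}\frac u{u+z}=\sum_{u\in\mathcal U\cup\{0\}}\frac{w_u}{u+z}.
\]
Expanding at infinity shows that $\sum_uw_uu^k=0$ for $0\le k\le r$. We have $w_0=1$, and $w_u=-\prod_{v\in\mathcal U\setminus\{u\}}v/(v-u)$ for $u\in\mathcal U$. Hence $|w_2|,|w_3|\le C$ and
\[
|w_{j^2}|=\frac{2(r!)^2}{(r-j)!\,(r+j)!}\cdot\frac6{|(j^2-2)(j^2-3)|}\le Cj^{-4}.
\]
Thus $1\le\sum|w_u|\le\sum|w_u|(1+u)\le C$. Since $\sqrt u=c\int_0^\infty\frac u{u+z}z^{-1/2}dz$ and $\sum_{u\in\mathcal U}1/u\le3$,
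\[
-\sum_uw_u\sqrt u=c\int_0^\infty z^{-1/2}\prod_{u\in\mathcal U}\frac u{u+z}\,dz\ge c\int_0^\infty z^{-1/2}e^{-3z}\,dz.
\]
Let $p_1$ and $p_2$ be the laws of $\pm\sqrt u$, with a fair sign, when $u$ is drawn from the normalised positive and negative part of $w$ respectively.
\end{proof}

Put $n=\lceil(2\log N)^{1/b}\rceil$ and $r=n^b$. The product priors $p_s^{\otimes r}$ would not satisfy the almost sure bound in Definition \ref{def:hard}(a), and conditioning them would spoil the moments. Instead, for a large constant $B$, consider the signed measure on $\R^r$
\[
\sigma=\sum_{j=1}^r\mathbf 1\Big\{\sum_{i\ne j}|t_i|\le Br\Big\}\ p_2^{\otimes(j-1)}\otimes(p_2-p_1)\otimes p_1^{\otimes(r-j)}.
\]
Without the indicators this is $p_2^{\otimes r}-p_1^{\otimes r}$. By Chebyshev's inequality we can choose $B$ so that each indicator vanishes with probability at most $1/(2r)$. Hence $\|\sigma\|_{TV}\le3$.

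The $j$th indicator does not involve $t_j$. Therefore $\sigma$ annihilates affine functions, and $\int|t|_1\,d\sigma\ge cr/2$. As $\sigma$ is supported in $\{|t|_1\le(B+1)r\}$, it follows that $\|\sigma\|_{TV}\asymp1$. Let $\sigma_2$ and $\sigma_1$ be its normalised positive and negative parts. They have the same mean, and $\int|t|_1\,d(\sigma_2-\sigma_1)\gtrsim r$.

Let $y_1,\dots,y_r$ be the centres of the subcubes of $[0,1]^b$ of side $1/n$, and let $y_j'=y_j+e_1/(4n)$. Put
\[
P^t=\frac1{2r}\sum_{j=1}^r\big((1+n\eps t_j)\delta_{y_j}+(1-n\eps t_j)\delta_{y_j'}\big),\qquad Q=P^0.
\]
These are probability measures because $n\eps r\to0$. Transport within the pairs, and test functions with values $\pm1/(8n)$, show that
\[
\W(P^t,P^{t'})=\frac\eps{8r}|t-t'|_1.
\]
Let $P_s=P^t$ with $t\sim\sigma_s$. Then (b) and the first part of (a) hold. Since $|t_j|\le r$, the expected distance in the second part of (a) is at most $r\eps M^{-1/2}=o(\eps)$.

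For (c) take $\lambda=1/(4n^2\eps^2)\asymp N/M$. Let $\mathsf L_u$ be the likelihood ratio of the two Poisson counts at $y_j,y_j'$ when $t_j=u$, relative to $t_j=0$. Under $t_j=0$ we have $\E\,\mathsf L_u\mathsf L_{u'}=e^{uu'/(4r)}$, so
\[
\E\Big(\int\mathsf L_u\,(p_2-p_1)(du)\Big)^2=\sum_{k>2r}\frac{\big(\int u^k\,d(p_2-p_1)\big)^2}{(4r)^k\,k!}\le4\sum_{k>2r}(e/8)^k\le4e^{-2r}.
\]
The $j$th term of $\int\Poi(\lambda P^t)\,\sigma(dt)$ is thus the product of a signed measure of norm at most $2e^{-r}$ and a subprobability measure. The norm in (c) is at most $Cre^{-r}=o(1/N)$, and $M\le N$. \qed

\subsection{Proof of Proposition \ref{prop:high}}

We construct blocks which carry a hidden label. A block of level $j+1$ consists of many blocks of level $j$, joined by wires. At certain levels the labels are masked by a random shift, which essentially squares the statistical distance between labels. At every level, the effect of the label on the transport cost per unit of mass is almost entirely preserved.

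An \emph{energy} on a finite set is a functional
\[
\En(f)=\sum_{u\ne v}\omega_{uv}\,(f(u)-f(v))_+,\qquad\omega_{uv}\ge0.
\]
The pairs $(u,v)$ with $\omega_{uv}>0$ are its \emph{links}, and $\sum\omega_{uv}$ is its \emph{total weight}. Energies will be turned into transport costs in Step 4.

\subsubsection*{Step 1: the combinatorial step}
Put
\[
q_j=\lceil j^{1/10}\rceil^2,\quad h_j=j^3,\quad H_j=j^7,\quad t_j=\lceil e^{\sqrt j}\rceil,\quad B_j=\{0,\dots,h_j\}^{q_j}.
\]
For a \emph{label} $s\in\{1,\dots,q_j\}$, define the signed measure $\nabla_s^j$ on $B_j$ by
\[
\nabla^j_s(f)=\avg_{u\in\{0,\dots,h_j-1\}^{q_j}}\big(f(u+e_s)-f(u)\big).
\]
Call $j$ a \emph{masking} level if $q_{j+1}>q_j$, that is, if $j$ is a tenth power. Put $\eta_j=j^{-2}+1/q_j$ at masking levels and $\eta_j=j^{-2}$ otherwise. This sequence is summable. Fix $j_0$ so large that $\sum_{j\ge j_0}\eta_j\le\frac12$ and that the elementary inequalities between parameters used below hold for all $j\ge j_0$.

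Fix $j\ge j_0$. We drop the index $j$ and use a prime for $j+1$. We define a set $W$ of \emph{words} and a set $I$ of \emph{types}. Each word $w$ has a label $s(w)\in\{1,\dots,q'\}$, and assigns to each type $i$ a label $w_i\in\{1,\dots,q\}\cong\Z_q$.
\begin{itemize}
\item At a masking level, $W=\{1,\dots,q'\}\times\Z_q$ and $I=\Z_q^{q'}$. For $w=(s,\sigma)$ put $s(w)=s$ and $w_i=i_s+\sigma$.
\item Otherwise $W=\{1,\dots,q\}$, there is a single type $i$, and $s(w)=w_i=w$.
\end{itemize}
Define linear maps into $\Z^W$ by $(K_iu)_w=u_{w_i}$ for $u\in\Z^q$, and $(K'v)_w=v_{s(w)}$ for $v\in\Z^{q'}$. A \emph{slot} is a triple
\[
(i,v,r)\in I\times\{0,\dots,Hh'-1\}^{q'}\times\{0,\dots,H-1\}^W.
\]
Let $Z=\{0,\dots,2Hh'\}^W$. Each slot determines a map $\phi:B\to Z$, and we also define an injection $\phi':B'\to Z$, by
\[
\phi(u)=K'v+r+K_iu,\qquad\phi'(u)=HK'u.
\]
Since $|W|\le Cj^{2/5}$, both $|Z|$ and the number of slots are at most $t$.

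\begin{lemma}\label{lem:step}
There is an energy $\En^*$ on $Z$ of total weight at most $t$ such that, for every word $w$ and every $f:Z\to\R$,
\begin{equation}\label{eq:step}
\avg_{\text{slots}}\nabla^j_{w_i}(f\circ\phi)-H^{-1}\nabla^{j+1}_{s(w)}(f\circ\phi')\le\En^*(f).
\end{equation}
Moreover $\En^*(z\mapsto z_w)\le\eta_j$ for every word $w$.
\end{lemma}

\begin{proof}
Put $G(z)=\avg_{v,r}f(K'v+r+z)$ and $p_w=G(e_w)-G(0)$. Suppose first that $f$ is $1$-Lipschitz for $|\cdot|_\infty$. Then $G(z+e_w)-G(z)$ is the average of a function bounded by $1$. Because $r$ is uniform on a cube of side $H$, this average changes by at most $2/H$ when $z$ changes by a unit vector. Hence, for $S\subseteq W$ and $z,z+\mathbf 1_S\in\{0,\dots,h\}^W$,
\begin{equation}\label{eq:lin}
\Big|G(z+\mathbf 1_S)-G(z)-\sum_{\tilde w\in S}p_{\tilde w}\Big|\le2|W|^2h/H.
\end{equation}
The first term of \eqref{eq:step} is the average over $i$ and $u$ of $G(K_iu+K_ie_{w_i})-G(K_iu)$. Here $K_ie_{w_i}$ is the indicator of $\{\tilde w:\tilde w_i=w_i\}$.

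For the second term let $s=s(w)$. The vector $K'e_s$ is the indicator of $\{\tilde w:s(\tilde w)=s\}$. Summing over $v_s$ gives
\[
G(K'e_s)-G(0)=\frac1{Hh'}\avg_{v,r}\big(f(K'v^++r)-f(K'v^-+r)\big),
\]
where $v^+$ and $v^-$ arise from $v$ by setting $v_s=Hh'$ and $v_s=0$. Replace $r$ by $0$, and round the other coordinates of $v$ down to multiples of $H$. This turns the right-hand side into $H^{-1}\nabla^{j+1}_s(f\circ\phi')$. Each argument moves by at most $2H$, so the value changes by at most $4/h'$.

For arbitrary $f$, write the left-hand side of \eqref{eq:step} as
\[
\sum_{\tilde w}c_{w\tilde w}\,p_{\tilde w}+\xi_w(f),\qquad c_{w\tilde w}=\avg_{i\in I}\mathbf 1\{\tilde w_i=w_i\}-\mathbf 1\{s(\tilde w)=s(w)\}.
\]
This defines a signed measure $\xi_w$ on $Z$ of mass zero. By \eqref{eq:lin} and the last paragraph, $|\xi_w(f)|\le4|W|^2h/H+4/h'\le j^{-2}/|W|$ for $1$-Lipschitz $f$. Let $\En_w$ be the energy whose weights form an optimal plan from the positive to the negative part of $\xi_w$. Then $\xi_w(f)\le\En_w(f)$ for all $f$. By Kantorovich--Rubinstein duality, the plan has cost at most $j^{-2}/|W|$. So $\sum_w\En_w$ has total weight at most $j^{-2}$, and it is at most $j^{-2}$ on each coordinate function.

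If $j$ is not masking, all $c_{w\tilde w}$ vanish and we take $\En^*=\sum_w\En_w$. If $j$ is masking, then $c_{ww}=0$, $c_{w\tilde w}=-1$ for the other words with label $s(w)$, and $c_{w\tilde w}=1/q$ for all remaining words. In this case we add to $\sum_w\En_w$ the energy
\[
\sum_{\tilde w}\avg_{v,r}\Big((f(z)-f(z+e_{\tilde w}))_++\frac1q(f(z+e_{\tilde w})-f(z))_+\Big),\qquad z=K'v+r.
\]
It dominates $\sum_{\tilde w}c_{w\tilde w}p_{\tilde w}$, has total weight at most $2|W|$, and equals $1/q$ on each coordinate function.
\end{proof}

\subsubsection*{Step 2: the blocks}
Let $n_j=t_j^3$. Let $k_j$ be the largest multiple of the number of slots not exceeding $n_j^b-t_j^2$. Put
\begin{gather*}
\Gamma_j=\prod_{j_0\le i<j}k_i,\qquad A_j=\prod_{j_0\le i<j}H_i,\qquad\rho_j=n_{j-1}+t_j+2,\\
\ell_{j_0}=4H_{j_0}h_{j_0+1},\qquad\ell_{j+1}=(\rho_j+1)\ell_j,\qquad R_j=(n_{j-1}+1)\ell_j.
\end{gather*}
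Since $\rho_j\ge H_{j+1}h_{j+2}/h_{j+1}$ and $R_{j+1}^b/(k_jR_j^b)=1+O(1/t_j)$, we have
\begin{equation}\label{eq:sizes}
4A_{j+1}h_{j+1}\le\ell_j,\qquad R_j^b\le C\Gamma_j.
\end{equation}
Number the elements $u$ of each $B_j$ by $\#u\in\{1,\dots,|B_j|\}$.

Given an energy on a finite set $V\subset\R^b$ of \emph{nodes}, call $f:V\to\R$ \emph{admissible} if it is $1$-Lipschitz and
\begin{equation}\label{eq:adm}
f(x)-\Big|x-\frac{u+v}2\Big|\le\max\{f(u),f(v)\}-\frac{|u-v|}2
\end{equation}
for all nodes $x$ and all links $(u,v)$.

\begin{lemma}\label{lem:block}
For each $j\ge j_0$ there is a \emph{block of level $j$}, consisting of
\begin{itemize}
\item a finite set $V\subset[0,R_j]^b$ containing the \emph{terminals} $\ell_j(0,\#u,\dots,\#u)$, $u\in B_j$, which we identify with $B_j$;
\item an energy $\En$ on $V$ of total weight at most $C\Gamma_j$, whose links have length at most $\ell_j$;
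\item for each label $s$, a random signed measure $\theta_s$ on $V$ of mass zero.
\end{itemize}
Every realisation of $\theta_s$ has the following two properties.
\begin{enumerate}
\item[(U)] For all $f:V\to\R$ we have $\theta_s(f)-\En(f)\le(\Gamma_j/A_j)\nabla^j_s(f)$.
\item[(L)] There is an admissible $f:V\to[0,2A_jh_j]$ which, for each terminal $u$, equals $A_ju_s$ at all nodes at distance less than $\ell_j$ from $u$, and which satisfies
\[
\theta_s(f)-\En(f)\ge\Big(1-\sum_{j_0\le i<j}\eta_i\Big)\Gamma_j.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At level $j_0$ let $V$ consist of the terminals, and take $\En=0$, $\theta_s=\nabla_s^{j_0}$ and $f(u)=u_s$. We now pass from $j$ to $j+1$, with the notation of Step 1.

\emph{Layout.} We describe positions in units of $\ell$. Divide the lattice box $\{1,\dots,n\rho\}^b$ into $n^b$ cells, each with local coordinates in $\{1,\dots,\rho\}^b$. In $k$ of the cells place a block of level $j$, called a \emph{child}, in the cube $[t+1,\rho]^b$. Assign the children to the slots in equal numbers. At least $t^2$ cells stay empty.

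Number the elements $z\in Z$ by $\#z\in\{1,\dots,|Z|\}$ so that $\#\phi'(u)=\#u$ for $u\in B'$. For each $z$ we draw a connected lattice graph, the \emph{wire} of $z$. It has three parts.
\begin{enumerate}[(1)]
\item It contains all axis-parallel lattice lines in the box whose $b-1$ fixed coordinates are congruent to $\#z$ modulo $\rho$.
\item A terminal $u$ of a child has local position $(t+1,t+1+\#u,\dots,t+1+\#u)$. If $\phi(u)=z$ for the slot of this child, we join the terminal to $(\#z,\dots,\#z)$ by moving coordinates $1,2,\dots,b$ in turn. This path leaves the child's cube with its first edge and does not return.
\item If $z=\phi'(u)$, we prolong the line whose last $b-1$ coordinates equal $(\rho+1)\#u$ until its first coordinate is $-(\rho+1)$. The endpoint is the new terminal $u$.
\end{enumerate}
Different wires are disjoint. To see this, fix a cell. A point of the wire of $z$ has at least $b-1$ local coordinates in the set $\{\#z\}\cup\{t+1+\#u:\phi(u)=z\}$. These sets are disjoint for different $z$, and $2(b-1)>b$ because $b\ge3$.

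For each link $(z,\tilde z)$ of $\En^*$ choose a separate empty cell. In it draw a \emph{bridge} from $(\#z,\dots,\#z)$ to $(\#\tilde z,\dots,\#\tilde z)$, again moving the coordinates in turn. By the same count, the bridge meets no third wire, and it meets the wire of $z$ exactly in its first leg.

The new node set consists of the nodes of the children and the lattice points of the wires and bridges. Translate it by $\ell'e_1$. It then lies in $[0,R']^b$, and the new terminals are in the required positions. All nodes at distance less than $\ell'$ from a new terminal lie on its wire.

\emph{Energy and measures.} Put $\Theta=\Gamma'/A$. The new energy is the sum of the energies of the children and the following links. Each wire edge gets weight $4t\Theta$ in both directions. Each edge of the bridge for $(z,\tilde z)$ gets, in the forward direction, $\Theta$ times the weight of $(z,\tilde z)$ in $\En^*$. The added weight is at most $e^{C\sqrt j}\,\Gamma_{j+1}/A_j$. As $A_j\ge2^{j-j_0}$, the total weight divided by $\Gamma_j$ stays bounded in $j$.

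To draw the new $\theta_s$, choose $w$ uniformly among the words with $s(w)=s$. Given $w$, place in each child of type $i$ an independent copy of $\theta_{w_i}$, and add these measures.

\emph{Property (U).} Given $f$, let $\bar f(z)$ be its value at a fixed node of the wire of $z$, namely at the new terminal if there is one. Let $X$ be the sum of $|f(x)-f(x')|$ over all wire edges. On the wire of $z$ we have $|f-\bar f(z)|\le X$. By (U) at level $j$, the children contribute at most
\[
\Theta\Big(\avg_{\text{slots}}\nabla^j_{w_i}(\bar f\circ\phi)+2X\Big)
\]
to $\theta_s(f)-\En(f)$. The bridges have energy at least $\Theta(\En^*(\bar f)-2tX)$, and the wires have energy $4t\Theta X$. Now \eqref{eq:step} gives (U), since $\Theta/H=\Gamma'/A'$.

\emph{Property (L).} Put $f=Az_w$ on the wire of $z$. On the rest of the bridge for $(z,\tilde z)$ put $f=A\tilde z_w$. In a child with slot $(i,v,r)$, take the function given by (L) at level $j$ and add the constant $A(K'v+r)_w$. At a terminal $u$ of this child both definitions give $A\phi(u)_w$. On the wire of a new terminal $u$ the value is $AHu_s=A'u_s$.

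The wires have zero energy. By Lemma \ref{lem:step}, the bridges have energy at most $\Theta A\eta_j=\eta_j\Gamma'$. This proves the inequality in (L). Moreover $0\le f\le2A'h'$, so by \eqref{eq:sizes} the oscillation of $f$ is at most $\ell/2$.

It remains to check admissibility. Two nodes which are not in the same child are at distance at least $\ell$, so $f$ is $1$-Lipschitz. All links have length at most $\ell$. Hence \eqref{eq:adm} holds whenever $x$ is at distance at least $\ell$ from the midpoint of the link. Since the children occupy lattice cubes and the new links are lattice edges, only three other cases occur.
\begin{itemize}
\item The node $x$ is an endpoint of the link. Then \eqref{eq:adm} is trivial.
\item The node and the link belong to the same child. Then \eqref{eq:adm} holds by induction.
\item The link joins a terminal $u$ of a child to $u-\ell e_1$, and $x$ lies in this child. The distance from $x$ to the midpoint is then at least $\max\{|x-u|,\ell/2\}$. If $|x-u|<\ell$, then $f(x)=f(u)$, and \eqref{eq:adm} follows.\qedhere
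\end{itemize}
\end{proof}

\subsubsection*{Step 3: the labels cannot be distinguished}
A block of level $j$ contains $\Gamma_j$ blocks of level $j_0$, and $\theta_s$ places one of the measures $\nabla^{j_0}_{\tilde s}$ on each of them. Let $\upsilon$ be the counting measure on their nodes, so that $\theta_s+\upsilon\ge0$. For a constant $\tau>0$ put
\[
\mathsf Q_s=\E\Poi(\tau(\theta_s+\upsilon)),\qquad\delta_j=\max_{s,\tilde s}\|\mathsf Q_s-\mathsf Q_{\tilde s}\|_{TV}.
\]
Given the word, the children are independent. Hence $\delta_{j+1}\le k_j\delta_j$ at every level.

At a masking level, write $\mathsf Q_s=\bar{\mathsf Q}+\mathsf D_s$, where $\bar{\mathsf Q}$ is the average over the labels. Then $\sum_s\mathsf D_s=0$ and $\|\mathsf D_s\|_{TV}\le\delta_j$. Telescoping twice, the product of the laws of the children equals $\bar{\mathsf Q}^{\otimes k_j}$, plus the $k_j$ terms in which exactly one factor $\bar{\mathsf Q}$ is replaced by $\mathsf D_{w_i}$, plus a remainder of norm at most $\binom{k_j}2\delta_j^2$. Given $s(w)$, each $w_i$ is uniform, so the $k_j$ linear terms vanish on averaging over $w$. Therefore
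\[
\delta_{j+1}\le(k_j\delta_j)^2\qquad\text{at masking levels.}
\]
Uniformity of $w_i$ also shows that $\E\theta_s$ does not depend on $s$ once a masking level has been passed.

Let $\iota(j)\ge j^{1/10}-C$ be the number of masking levels in $[j_0,j)$. The two recursions give
\[
2^{-\iota(j)}\log\delta_j\le\log\delta_{j_0}+\sum_{i\ge j_0}2^{-\iota(i)}\log k_i.
\]
The series converges because $\log k_i\le C\sqrt i$, and $\delta_{j_0}\le C\tau$. We can thus fix $\tau$ so small that $\delta_j\le\exp(-2^{\iota(j)})$ for all $j$. From now on let $j=\lceil(3\log\log N)^{10}\rceil$. Then
\begin{equation}\label{eq:final}
\delta_j\le N^{-3},\qquad\Gamma_j\le\exp(Cj^{3/2})=N^{o(1)}.
\end{equation}

\subsubsection*{Step 4: from energies to transport costs}
For the block of level $j$, with weights $\omega_{uv}$, define
\[
\vartheta_s=\theta_s-\frac{\Gamma_j}{A_j}\nabla^j_1+\sum_{u\ne v}\omega_{uv}\big(\delta_v-\delta_{(u+v)/2}\big),\qquad E=\sum_{u\ne v}\omega_{uv}\frac{|u-v|}2,
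\]
where $\delta_v$ and $\delta_{(u+v)/2}$ are point masses. Every $1$-Lipschitz $f:\R^b\to\R$ satisfies
\begin{equation}\label{eq:mid}
f(v)-f\Big(\frac{u+v}2\Big)\le\frac{|u-v|}2-(f(u)-f(v))_+.
\end{equation}
Together with (U), this gives $\vartheta_1(f)\le E$ for all such $f$.

For a realisation of $\theta_2$, take $f$ from (L) and extend it by $f(y)=\max_{x\in V}(f(x)-|y-x|)$. The extension is $1$-Lipschitz. By \eqref{eq:adm}, it gives equality in \eqref{eq:mid} for every link. On the terminals $f(u)=A_ju_2$, so $\nabla^j_1(f)=0$. Hence $\vartheta_2(f)\ge E+\Gamma_j/2$.

By \eqref{eq:final} we can choose an integer $n$ with $m:=n^b\Gamma_j\asymp\eps^{-b}\asymp N/M$. Place $n^b$ independent copies of $\vartheta_s$ in a cubic array, with gaps $2\sqrt bR_j$ between their cubes. Each copy has mass zero, so its test function may be normalised to vanish at a point of its cube. These functions then combine into a single $1$-Lipschitz function. Consequently the supremum of the whole array over $1$-Lipschitz functions is at most $n^bE$ for $s=1$, and at least $n^bE+m/2$ for $s=2$.

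Write $\vartheta_s=(\theta_s+\upsilon+\chi_+)-\chi_-$, where $\chi=\vartheta_s-\theta_s-\upsilon$ is deterministic and does not depend on $s$. Summed over the array, the two positive measures on the right have the same deterministic mass $m'\asymp m$, by the bound on the total weight. By \eqref{eq:sizes}, the array lies in a cube of side $Cm^{1/b}$. Rescale this cube to $[0,1]^b$ and divide the two measures by $m'$. This defines $P_s$ and $Q$.

We check Definition \ref{def:hard}. By Step 3, $P_1$ and $P_2$ have a common mean $\bar P$. For all realisations,
\[
\W(P_2,Q)-\W(P_1,Q)\ge cm^{-1/b}\asymp\eps,
\]
which is (b). The difference $P_s-\bar P$ is a sum of $m$ centred random signed measures of mass zero. Each lives on a fixed set of $|B_{j_0}|$ points of diameter $O(\eps)$, and its atoms have size $O(1/m)$. Hence $\W(P_s,\bar P)\le C\eps$, and the average of $M$ copies has expected distance $O(\eps M^{-1/2})$ from $\bar P$. This is (a).

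Finally take $\lambda=\tau m'\asymp N/M$. Adding an independent Poisson process of fixed intensity does not increase total variation. By \eqref{eq:final}, the norm in (c) is therefore at most $n^bN^{-3}=o(1/M)$. \qed

\end{document}
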